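\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\vari}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Lorenz like flows: short proofs]
{Lorenz like flows: short proofs of decay of correlations, logarithm law and quantitative recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Galatolo and Pacifico on Lorenz like
flows: exponential decay of correlations for the Poincar\'e map, the logarithm law
\[
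\lim_{r\to0}\frac{\log\tau^X_r(q,q_0)}{-\log r}=d_{\mu_X}(q_0)-1
\]
for the hitting time, and the analogous law for recurrence. Decay of correlations
is read off from the one dimensional quotient by replacing an observable with a
step function. No measure is disintegrated and no distance between measures is
used. The logarithm law then follows from Kac's lemma. Decay of correlations needs
the quotient to be mixing, which the original list of assumptions does not
guarantee. The other two laws are proved without mixing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A chaotic system is usually described through the statistics of its orbits. Two
basic questions are how fast the system forgets its initial state, and how long a
typical orbit takes to reach a small target. The first is measured by the decay of
correlations. For the second, given a flow $X^t$ in $\RR^3$ and the closed ball
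$\BB_r(q_0)$, one considers the \emph{hitting time} and the \emph{recurrence time}
\begin{align*}
\tau^X_r(q,q_0)&=\inf\{t\ge0: X^t(q)\in\BB_r(q_0)\},\\
\tau'_r(q)&=\inf\{t>0: X^t(q)\in\BB_r(q),\ X^s(q)\notin\BB_r(q)
\text{ for some } s\in(0,t)\}.
\end{align*}
One compares their growth as $r\to0$ with the lower and upper \emph{local
dimensions} $\underline d_\eta(q)$, $\overline d_\eta(q)$ of an invariant measure
$\eta$. These are the lower and upper limits of $\log\eta(\BB_r(q))/\log r$, and
are written $d_\eta(q)$ when they agree.

Galatolo and Pacifico \cite{GP} answered both questions for Lorenz like flows.
To obtain decay of correlations for the Poincar\'e map they disintegrate measures
along stable leaves and compare them in the Wasserstein distance. Their hardest
step is a Lasota--Yorke inequality for the measures on the leaves. The laws for
$\tau^X_r$ and $\tau'_r$ are then deduced from general theorems of Galatolo
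\cite{Ga} and Saussol \cite{Sa}.

The closest later work is that of Ara\'ujo, Galatolo and Pacifico \cite{AGP}. It
treats more general maps and avoids that inequality, but it still uses
disintegration and the Wasserstein distance, together with a two dimensional
variation. Galatolo and Lucena \cite{GL} prove a spectral gap on spaces of
disintegrated measures. Regularity of the disintegration is also the tool of
\cite{BM,Kl,AB} for other classes of skew products. As noted in \cite{AGP}, a
further route is through Young towers \cite{Yo}.

Here we show that none of these constructions is needed. Apart from textbook
facts, we quote one result: the classical spectral decomposition for piecewise
expanding interval maps, on which \cite{GP} also rests.

\subsection{Statement of results}

Let $I=[-\frac12,\frac12]$. We consider a $C^1$ flow $X^t$ with a Poincar\'e
section $\Sigma=I\times I$, and we assume the following.

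\begin{description}
\item[1)] For some interior point $c$ of $I$, the first return map has the form
$F(x,y)=(T(x),G(x,y))$ for $x\ne c$, where:
\item[1.a)] $|G(x,y)-G(x',y)|\le K|x-x'|$ if $x,x'$ are on the same side of $c$;
\item[1.b)] $|G(x,y)-G(x,y')|\le\lambda|y-y'|$, with $0<\lambda<1$;
\item[1.c)] $T$ is $C^1$ and increasing on $[-\frac12,c)$ and on $(c,\frac12]$,
and $(T^n)'\ge C^{-1}\sigma^{-n}$ wherever it is defined, with $C>0$ and
$0<\sigma<1$;
\item[1.d)] $1/T'$ has bounded variation.
\end{description}

Then $T$ has a unique absolutely continuous invariant probability measure $\nu$,
and $F$ has a unique SRB measure $\mu$ (Section~\ref{sec:measure}). For the
statements on the flow we also assume:

\begin{description}
\item[2)] The flow is transversal to $\Sigma$, and the return time $\varphi$ is
$\mu$-integrable.
\end{description}

The flows of \cite{GP} satisfy these assumptions.\footnote{There $T'>1$ and
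$T'(x)\to\infty$ as $x\to c$, so $\inf T'>1$. Condition 1.c) also covers the
eventually expanding variant mentioned in \cite{GP}. We refer to statements of
\cite{GP} by their numbers in the arXiv version.}
We write $L(f)$ for the Lipschitz constant of $f$, and
$\|f\|_{lip}=\|f\|_\infty+L(f)$.

\medskip\noindent
\textbf{Theorem A (decay of correlations).} \emph{There are an integer $p\ge1$ and
constants $C,a>0$ such that, for all Lipschitz $f,g:\Sigma\to\RR$ and all $n\ge1$,
the quantity}
\begin{equation}\label{eq:cor}
\Cor_n(f,g)=\frac1p\sum_{i=0}^{p-1}\int f\cdot(g\circ F^{n+i})\,d\mu
-\int f\,d\mu\int g\,d\mu
\end{equation}
\emph{satisfies $|\Cor_n(f,g)|\le Ce^{-an}\|f\|_{lip}\|g\|_{lip}$. If $(T,\nu)$ is
mixing then $p=1$, so $\mu$ has exponential decay of correlations.}
\medskip

Mixing of $(T,\nu)$ is clearly necessary for decay with $p=1$. It is part of the
hypotheses of \cite[Theorem 4.7]{GP} and of \cite[Theorem A]{AGP}. It is missing
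from \cite[Theorem A]{GP}, and the Appendix shows that it does not follow from the
assumptions listed there. So Theorem A gives the conclusion of
\cite[Theorem A]{GP} in every case in which that conclusion is true.

The proof, in Section~\ref{sec:decay}, takes less than a page. Its idea is old:
one approximates $f\circ F^k$ by a function of finitely many symbols, as Bowen
\cite[Chapter 1]{Bo} does on shifts and Young \cite[Section 4]{Yo} does on towers.
The point here is that no Markov structure is required. The approximation is a
step function with at most $4^k$ steps, and this crude count is enough when $k$ is
a small multiple of $n$. It takes the place of the bound on the growth of
variation norms in \cite{AGP}.

Let $\mu_X$ be the SRB measure of the flow, and let $\Lambda$ be the union of the
forward orbits of the points of $\Sigma$. A point $q_0=X^{t_0}(w)$, with
$w\in\Sigma$ and $t_0\ge0$, is \emph{regular} if the flow box coordinates are valid
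there. That is, the image under $(z,t)\mapsto X^t(z)$ of each neighborhood of
$(w,t_0)$ in $\Sigma\times\RR$ contains a neighborhood of $q_0$ in
$\Lambda$.\footnote{By transversality this is automatic if
$w\notin\partial\Sigma$. On the boundary it says that nearby orbits do not slip
past the edge of $\Sigma$. This is the sense in which regularity is used in
\cite[Propositions 3.2 and 5.1]{GP}.}

\medskip\noindent
\textbf{Theorem B (logarithm law).} \emph{Let $q_0$ be a regular point at which
$d_{\mu_X}(q_0)$ exists. Then for $\mu_X$-a.e.\ $q$}
\[
\lim_{r\to0}\frac{\log\tau^X_r(q,q_0)}{-\log r}=d_{\mu_X}(q_0)-1 .
\]

This is proved in Section~\ref{sec:loglaw}. In place of the dynamical
Borel--Cantelli lemma of \cite{Ga} we use a single correlation, between the target
and the set of points that miss it, together with Kac's lemma. For Markov chains,
a similar form of Kac's lemma is used to compare hitting and mixing times in
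\cite{PS}.

\medskip\noindent
\textbf{Theorem C (quantitative recurrence).} \emph{For $\mu_X$-a.e.\ $q$}
\[
\liminf_{r\to0}\frac{\log\tau'_r(q)}{-\log r}=\underline d_{\mu_X}(q)-1,\qquad
\limsup_{r\to0}\frac{\log\tau'_r(q)}{-\log r}=\overline d_{\mu_X}(q)-1 .
\]

This is proved in Section~\ref{sec:rec}. The upper bound is the covering argument
of Barreira and Saussol \cite{BS}, and the lower bound shortens an argument of
Rousseau and Saussol \cite{RS}. We do not need the power law bound on $T'$ assumed
in \cite[Theorem C]{GP}; for mixing $T$ this also follows from \cite{RS}. Theorems
B and C do not assume mixing.

\section{The quotient map and the physical measure}\label{sec:measure}

\noindent\textbf{Notations.} We use the sup distance $d$ on $\Sigma$, with closed
balls $B_r(w)$. Lebesgue measure on $I$ is $m$, and $\|u\|_{BV}=\|u\|_{L^1(m)}+\vari u$.
A function on $I$ is also regarded as a function on $\Sigma$ which does not depend
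on $y$. We ignore the countably many vertical leaves whose orbit meets the line
$x=c$. The constant $C$ may change from line to line.

\subsection{The one dimensional map}

Let $P$ be the transfer operator of $T$, defined by
$\int v\cdot Pu\,dm=\int (v\circ T)\cdot u\,dm$. The following is the result that
we quote. (If $\inf T'\le1$, it is obtained by passing to an iterate.)

\begin{theorem}[Hofbauer--Keller \cite{HK}, Rychlik \cite{Ry}]\label{th:HK}
Assume 1.c) and 1.d). The map $T$ has finitely many ergodic absolutely continuous
invariant probability measures, and at least one. Their densities lie in $BV$ and
span the fixed space of $P$. In the operator norm of $BV$,
\[
P^n=\sum_j\zeta_j^n\,\Pi_j+O(\theta^n),
\]
where $0<\theta<1$, the $\zeta_j$ are finitely many distinct roots of unity, and
$\Pi_j$ is a bounded projection onto $\ker(P-\zeta_j)\neq\{0\}$.
\end{theorem}

There is only one ergodic density $h$, by the argument of Li and Yorke \cite{LY}.
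Indeed, since $h\in BV$, it is positive a.e.\ on some open interval $J$. Since
$Ph=h$, it is positive a.e.\ on the intervals $TJ,T^2J,\dots$. These grow until
one of them contains $c$. So every ergodic density is positive near $c$, whereas
distinct ergodic measures are mutually singular. We put $\nu=hm$.

Let $p$ be the least common multiple of the orders of the $\zeta_j$. Averaging
over $p$ consecutive times cancels the terms with $\zeta_j\ne1$. Since $P$
preserves integrals, we get
\begin{equation}\label{eq:1d}
\Big\|\frac1p\sum_{i=0}^{p-1}P^{n+i}u-h\int u\,dm\Big\|_{BV}
\le C\theta^n\|u\|_{BV}.
\end{equation}

If $\nu$ is mixing then $p=1$. To see this, let $P\psi=\zeta_j\psi$ with
$\psi\ne0$. Then $|\psi|\le P|\psi|$ and the two sides have the same integral, so
$|\psi|$ is a multiple of $h$. By mixing, the sequence
$\int(\bar\psi\circ T^n)\psi\,dm=\zeta_j^n\int|\psi|^2dm$ converges, which forces
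$\zeta_j=1$.

\subsection{The measures $\mu$ and $\mu_X$}

The construction is standard, and we recall it for completeness. By 1.b),
\begin{equation}\label{eq:leaf}
d\big(F^k(x,y),F^k(x,y')\big)\le\lambda^k .
\end{equation}
The measures $\mu_k=F^k_*(\nu\times\delta_0)$ have marginal $\nu$, so
\eqref{eq:leaf} gives $|\int f\,d\mu_{k+j}-\int f\,d\mu_k|\le\lambda^kL(f)$.
Hence they converge weakly to a measure $\mu$ with marginal $\nu$. It is invariant
because $F$ is continuous off the $\mu$-null line $x=c$.

By \eqref{eq:leaf}, time averages of continuous functions do not depend on $y$.
Since $\nu$ is ergodic, so is $\mu$, and its basin has the form $E\times I$ with
$T^{-1}E=E$ and $\nu(E)=1$. As $m(E)=\int_EP^n1\,dm$ for all $n$,
\eqref{eq:1d} gives $m(E)=1$. Thus $\mu$ is the unique SRB measure of $F$.

Under assumption 2), put $\bar\varphi=\int\varphi\,d\mu$. The SRB measure of the
flow is the suspension
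\[
\mu_X(A)=\frac1{\bar\varphi}\int\int_0^{\varphi(z)}1_A(X^t(z))\,dt\,d\mu(z).
\]

\section{Decay of correlations for the Poincar\'e map}\label{sec:decay}

We prove Theorem A in a slightly stronger form, in which $g$ need only be
Lipschitz along vertical leaves. As in \cite{AGP}, for a Borel function $g$ let
$\|g\|_\updownarrow=\sup|g|+\sup_xL(g(x,\cdot))$. Thus
$\|g\|_\updownarrow\le\|g\|_{lip}$.

\begin{theorem}\label{th:decay}
There are $C,a>0$ such that
$|\Cor_n(f,g)|\le Ce^{-an}\|f\|_{lip}\|g\|_\updownarrow$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Suppose $\|f\|_{lip}=\|g\|_\updownarrow=1$. Let $\rho=\max(\lambda,\sigma)$ and
$k\ge1$. Cut $I$ at the points $x$ such that $T^jx=c$ for some $j<2k$. This leaves
at most $4^k$ intervals. We claim that each such interval $Z$ satisfies
\begin{equation}\label{eq:diam}
\diam F^k(Z\times I)\le C\rho^k .
\end{equation}
For $j\le k$, the interval $T^jZ$ lies on one side of $c$ and is mapped smoothly
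into $I$ by $T^{2k-j}$. So its length is at most $C\sigma^k$. By 1.a) and 1.b), the
vertical distances $\delta_j$ between the $j$-th iterates of two points of
$Z\times I$ satisfy $\delta_{j+1}\le\lambda\delta_j+KC\sigma^k$. Hence
$\delta_k\le\lambda^k+KC\sigma^k/(1-\lambda)$, which proves \eqref{eq:diam}.

Choose a point $x_Z$ in each $Z$, and define two functions on $I$ by
\[
u(x)=f(F^k(x_Z,0))\ \text{ for }x\in Z,\qquad v(x)=g(F^k(x,0)).
\]
By \eqref{eq:diam} and \eqref{eq:leaf}, $u$ and $v$ are uniformly within
$C\rho^k$ of $f\circ F^k$ and $g\circ F^k$ respectively. Both are bounded by $1$,
and $u$ has at most $4^k$ steps, so $\|uh\|_{BV}\le C4^k$. Applying
\eqref{eq:1d} to $uh$ and integrating against $v$ gives
$|\Cor_n(u,v)|\le C4^k\theta^n$. Since $\mu$ is invariant,
\[
|\Cor_n(f,g)|=|\Cor_n(f\circ F^k,g\circ F^k)|
\le|\Cor_n(u,v)|+C\rho^k\le C(4^k\theta^n+\rho^k).
\]
Now take $k=\lceil\varepsilon n\rceil$, where $\varepsilon>0$ is such that
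$4^\varepsilon\theta<1$.
\end{proof}

\begin{remark}
Theorems 4.7 and 6.3 of \cite{GP} are axiomatic versions of Theorems A and B. Besides
1.b), they assume that
\[
\Big|\int u\cdot(v\circ T^n)\,dm-\int u\,dm\int v\,d\nu\Big|
\le C\theta^n\|u\|_{BV}\|v\|_{\infty},
\]
and that the marginal of $f\mu$ has a density $\bar f$ with
$\|\bar f\|_{BV}\le C\|f\|_{lip}$ for Lipschitz $f$. In that setting only $g$ has to
be approximated. Take $p=1$, $k=\lfloor n/2\rfloor$, $v$ as above and $u=\bar f$. Then
\[
\Cor_n(f,g)=\Cor_{n-k}(f,v)+O(\lambda^k)=O(\theta^{n-k}+\lambda^k),
\]
so Theorem~\ref{th:decay} holds again. Our proof of Theorem B uses only
Theorem~\ref{th:decay}, \eqref{eq:leaf}, assumption 2), and the fact that $\mu$ is
ergodic and has no atoms. Hence it covers the axiomatic version too.
\end{remark}

\section{Hitting time: from the section to the flow}\label{sec:flow}

For $z,w\in\Sigma$ let $\tau_r(z,w)=\inf\{n\ge1:F^n(z)\in B_r(w)\}$, which may be
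infinite. By the \emph{exponents} of a hitting or recurrence time $\tau_r$ we mean
the lower and upper limits of $\log\tau_r/(-\log r)$ as $r\to0$.

The orbit of $z$ crosses $\Sigma$ at the times
$t_n=\sum_{j<n}\varphi(F^j(z))$. We call $z$ \emph{typical} if
$t_n/n\to\bar\varphi$. By Birkhoff's theorem, $\mu$-a.e.\ point is typical. The
following reduction is that of \cite[Sections 3 and 5]{GP}.

\begin{proposition}\label{pr:flow}
Let $q_0=X^{t_0}(w)$ be regular.
\begin{enumerate}
\item $\underline d_{\mu_X}(q_0)=\underline d_\mu(w)+1$ and
$\overline d_{\mu_X}(q_0)=\overline d_\mu(w)+1$.
\item Let $z$ be typical and $q=X^s(z)$ with $s\ge0$. Suppose that
$X^t(q)\ne q_0$ for all $t\ge0$ and $F^n(z)\ne w$ for all $n\ge1$. Then
$\tau^X_r(q,q_0)$ and $\tau_r(z,w)$ have the same exponents.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_r=\{X^t(z'):z'\in B_r(w),\ |t-t_0|\le r\}$. By transversality the flow box
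coordinates are bi-Lipschitz near $(w,t_0)$. Since $q_0$ is regular, there is
$\kappa\ge1$ such that $V_{r/\kappa}\subset\BB_r(q_0)$ and
$\BB_r(q_0)\cap\Lambda\subset V_{\kappa r}$ for small $r$. So we may use $V_r$ in
place of $\BB_r(q_0)$ when computing dimensions and exponents.

Transversality also gives $\inf\varphi>0$. By invariance of $\mu_X$, we then have
$\mu_X(V_r)=2r\mu(B_r(w))/\bar\varphi$ for small $r$. This proves (1).

In (2), both hitting times tend to infinity as $r\to0$. For $t>t_0+r$, we have
$X^t(q)\in V_r$ if and only if $|s+t-t_0-t_n|\le r$ for some $n\ge1$ with
$F^n(z)\in B_r(w)$. Hence, for small $r$, the orbit of $q$ first enters $V_r$ at
time $t_n+O(1)$, where $n=\tau_r(z,w)$, and never enters it if $n=\infty$. Since
$t_n/n\to\bar\varphi$, this proves (2).
\end{proof}

On the section, we shall verify the following criterion. A radius is
\emph{dyadic} if it is of the form $2^{-j}$, $j\ge0$.

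\begin{lemma}\label{le:crit}
Let $z,w\in\Sigma$. Suppose that, for each pair of rationals $0<\alpha<\beta$, all
sufficiently small dyadic $r$ satisfy
\begin{align}
\mu(B_{3r}(w))\le r^\beta\ &\Longrightarrow\ \tau_r(z,w)>r^{-\alpha},\tag{L}\\
\mu(B_r(w))\ge r^\alpha\ &\Longrightarrow\ \tau_{4r}(z,w)\le r^{-\beta}.\tag{U}
\end{align}
Then the exponents of $\tau_r(z,w)$ are $\underline d_\mu(w)$ and
$\overline d_\mu(w)$.
\end{lemma}

\begin{proof}
By monotonicity in $r$, all the limits involved can be computed along any
geometric sequence of radii. If $\underline d_\mu(w)>\beta$, then (L) applies to
all small dyadic $r$, so the lower exponent is at least $\alpha$. If
$\overline d_\mu(w)>\beta$, then (L) applies to infinitely many, so the upper
exponent is at least $\alpha$. The reverse bounds follow from (U) in the same way.
\end{proof}

\section{The logarithm law}\label{sec:loglaw}

We need Kac's lemma in the following form. It holds for any map preserving a
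probability measure.

\begin{lemma}\label{le:kac}
Let $U\subset\Sigma$ be a Borel set, $N\ge1$, and
$A=\{z:F^j(z)\notin U\text{ for }1\le j\le N\}$. Then
$\mu(U\cap F^{-n}A)\le(n+1)/N$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The sets $F^{-j}(U\cap A)$, $0\le j<N$, are disjoint, so $\mu(U\cap A)\le1/N$. If
$z\in U\cap F^{-n}A$, and $j$ is the last time in $[0,n]$ at which $F^j(z)\in U$,
then $F^j(z)\in U\cap A$.
\end{proof}

\begin{theorem}\label{th:hit}
Let $w\in\Sigma$. For $\mu$-a.e.\ $z$, the exponents of $\tau_r(z,w)$ are
$\underline d_\mu(w)$ and $\overline d_\mu(w)$.
\end{theorem}

\begin{proof}
Fix $0<\alpha<\beta$, and write $B_r=B_r(w)$ and $\tau_r=\tau_r(\cdot,w)$. By
Lemma~\ref{le:crit} and the Borel--Cantelli lemma, it is enough to show that the
measures of the sets where (L) or (U) fails are summable over dyadic $r$.

\emph{Condition} (L). If $\mu(B_{3r})\le r^\beta$, then by invariance
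$\mu\{\tau_r\le r^{-\alpha}\}\le r^{-\alpha}\mu(B_r)\le r^{\beta-\alpha}$.

\emph{Condition} (U). Put $n=\lceil\log^2r\rceil$ and
$N=\lfloor r^{-\beta}\rfloor-n$. For small $r$ we have $\lambda^n\le r$ and
$N\ge r^{-\beta}/2$. Let $A=\{\tau_{2r}>N\}$ and
\[
E=\{(x,y):F^j(x,0)\notin B_{3r}\text{ for }n<j\le n+N\}.
\]
By \eqref{eq:leaf}, $\{\tau_{4r}>r^{-\beta}\}\subset E\subset F^{-n}A$. Since $E$
is a union of vertical leaves, $\|1_E\|_\updownarrow\le1$. Choose $f$ with
$1_{B_r}\le f\le1_{B_{2r}}$ and $\|f\|_{lip}\le2/r$. Theorem~\ref{th:decay}, applied
to $f$ and $1_E$, and Lemma~\ref{le:kac} give
\[
\mu(B_r)\,\mu(E)
\le\frac1p\sum_{i=0}^{p-1}\mu\big(B_{2r}\cap F^{-(2n+i)}A\big)+\frac Cre^{-an}
\le\frac{2n+p}N+\frac Cre^{-an}\le Cr^\beta\log^2r .
\]
So if $\mu(B_r)\ge r^\alpha$, then
$\mu\{\tau_{4r}>r^{-\beta}\}\le Cr^{\beta-\alpha}\log^2r$.
\end{proof}

\begin{proof}[Proof of Theorem B]
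Let $q_0=X^{t_0}(w)$. The full orbit of $w$ meets $\Sigma$ in a countable set, and
$\mu$ has no atoms. So $\mu_X$-a.e.\ $q$ has the form $X^s(z)$, $s\ge0$, where $z$
is typical, lies off that orbit, and satisfies Theorem~\ref{th:hit}. By
Proposition~\ref{pr:flow}, the exponents of $\tau^X_r(q,q_0)$ are
$\underline d_{\mu_X}(q_0)-1$ and $\overline d_{\mu_X}(q_0)-1$.
\end{proof}

\section{Quantitative recurrence}\label{sec:rec}

By 1.c), $T$ has only countably many periodic points. Hence $\mu$-a.e.\ $z$ is not
periodic, and for such $z$ we have $\tau_r(z,z)\to\infty$ as $r\to0$.

\begin{theorem}\label{th:rec}
For $\mu$-a.e.\ $z$, the exponents of $\tau_r(z,z)$ are $\underline d_\mu(z)$ and
$\overline d_\mu(z)$.
\end{theorem}

\begin{proof}
Fix $0<\alpha<\beta$. We check (U) and (L) with $w=z$ and $r$ dyadic.

\emph{Condition} (U). Take a maximal family of disjoint balls $B_r(w_i)$ of measure
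at least $r^\alpha$. There are at most $r^{-\alpha}$ of them, and every $z$ with
$\mu(B_r(z))\ge r^\alpha$ lies in some $U_i=B_{2r}(w_i)$. If (U) fails at such a
$z$, then $z$ does not return to $U_i$ within $N=\lfloor r^{-\beta}\rfloor$ steps.
By Lemma~\ref{le:kac} with $n=0$, this happens on a set of total measure at most
$r^{-\alpha}/N\le2r^{\beta-\alpha}$. The Borel--Cantelli lemma applies.

\emph{Condition} (L). Put $b=\beta/\alpha>1$ and
\[
E(n,r)=\{z:d(F^n(z),z)\le r,\ \mu(B_{3r}(z))\le n^{-b}\}.
\]
Tile $\Sigma$ by $r^{-2}$ squares $Q$ of side $r$, and let $Q^*$ be the
$2r$-neighborhood of $Q$. Choose $f$ with $0\le f\le1_{Q^*}$ and
$\|f\|_{lip}\le2/r$, equal to $1$ on the $r$-neighborhood of $Q$. If $Q$ meets
$E(n,r)$, then $\mu(Q^*)\le n^{-b}$, and Theorem~\ref{th:decay} gives
\[
\mu(Q\cap E(n,r))\le\sum_{i=0}^{p-1}\int f\cdot(f\circ F^{n+i})\,d\mu
\le p\,n^{-b}\mu(Q^*)+Cr^{-2}e^{-an}.
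\]
Each point lies in at most $36$ of the sets $Q^*$. Summing over $Q$, we get
$\mu(E(n,r))\le C(n^{-b}+r^{-4}e^{-an})$.

Let $r_n$ be the smallest dyadic radius with $r_n\ge n^{-2b}$. Since $h$ is bounded,
$\mu(B_{3r_n}(z))\le Cr_n\le n^{-b}$ for all $z$ when $n$ is large. Then
$E(n,r)\subset E(n,r_n)$ for $r\le r_n$. So only $O(\log n)$ dyadic radii matter, and
\[
\mu\Big(\bigcup_rE(n,r)\Big)\le C\big(n^{-b}+n^{8b}e^{-an}\big)\log n .
\]
This is summable in $n$. Hence, for a.e.\ $z$, we have $z\notin E(n,r)$ for all large
$n$ and all dyadic $r$. For small $r$ we may take $n=\tau_r(z,z)$, unless this is
infinite, in which case (L) is trivial. We obtain $\mu(B_{3r}(z))>n^{-b}$. If
$\mu(B_{3r}(z))\le r^\beta$, it follows that $n>r^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
First we check that $\mu(\partial\Sigma)=0$. The vertical sides are null because
$\nu\ll m$. Let $H$ be a horizontal side. The return map of a flow is injective, so
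$T^n$ is injective on the projection $Y$ of $H\cap F^{-n}H$ to $I$. Therefore
$\int_Y(T^n)'\,dm\le1$, and $\mu(H\cap F^{-n}H)\le\nu(Y)\le C\sigma^n$. This is
summable, so $\mu(H)=0$ by Poincar\'e's recurrence theorem.

Thus $\mu_X$-a.e.\ $q$ has the form $X^s(z)$, $s\ge0$, where $z\notin\partial\Sigma$
is typical, is not periodic, and satisfies Theorem~\ref{th:rec}. Such a point $q$ is
regular and not periodic. The vector field does not vanish at $q$, so $|X^t(q)-q|$
increases on some interval $[0,\varepsilon]$. For small $r$ we then have
$\tau'_r(q)=\varepsilon+\tau^X_r(X^\varepsilon(q),q)$. Now apply
Proposition~\ref{pr:flow} with target $q$, starting point $X^\varepsilon(q)$ and $w=z$.
\end{proof}

\section{Appendix: a Lorenz like map which is not mixing}

It is known that expanding Lorenz maps of small slope can have several mixing
components, see e.g.\ \cite{DDDG}. Here is an example within the class of
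\cite{GP}. Let $c=0$ and
\[
T(x)=\sgn(x)\Big(\tfrac35\,|2x|^{9/10}-\tfrac12\Big).
\]
This map is onto, $T(0^\mp)=\pm\frac12$, and
$T'(x)=\frac{27}{25}|2x|^{-1/10}\ge\frac{27}{25}$. It satisfies all the assumptions
on $T$ in \cite{GP}, and it is the quotient map of one of the geometric models of
\cite[Section 2]{GP}.

We have $T(\frac1{10})<-\frac13$, because $5^{9/10}>4$. Also
$T(\frac13)>-\frac1{10}$ and $T(\frac12)=\frac1{10}$. Since $T$ is odd, it maps
$\{0<|x|\le\frac1{10}\}$ into $\{|x|\ge\frac13\}$, and maps the latter set into
$\{|x|\le\frac1{10}\}$. So the Lipschitz function
$f(x,y)=\max(0,\frac1{10}-|x|)$ satisfies $\int f\cdot(f\circ F^n)\,d\mu=0$ for all
odd $n$. But $\int f\,d\mu>0$, since $h$ is positive near $0$. Hence correlations do
not decay, and Theorem A cannot hold with $p=1$ for this map. Theorems B and C
still apply.

\end{document}
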